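\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp prophet inequalities for i.i.d. random variables\\
with renewal arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let i.i.d. nonnegative offers arrive at the epochs of an independent renewal
process. Write $M(t)$ for the expected largest offer received by time $t$, and
$V(t)$ for the value of optimal stopping with deadline $t$. For every
interarrival law and every $t$, we determine the best bound on $M(t)/V(t)$ and,
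for $[0,1]$-valued offers, the best bound on $M(t)-V(t)$ and the exact range of
the pair $(V(t),M(t))$. All three come from one nonlinear renewal equation. For
a Poisson process of unit rate, the best ratio is $1+\alpha(t)$, where
$\alpha=\alpha(t)$ solves
\[
\int_{e^{-t}}^1\frac{dy}{\alpha+y-y\ln y}
+\frac1t\ln\Big(1+\frac{t}{1+\alpha e^t}\Big)=1.
\]
For every $t$, this is strictly smaller than both of the bounds
$1+\alpha_0\doteq1.34149$ and $2-(1-e^{-t})/t$ of Allaart. For an arbitrary
renewal process we obtain $M(t)\le 2V(t)$ and $M(t)-V(t)\le 1/4$, which answers
a question of his. The bound $1+\alpha_0$ is shown to hold for all large $t$ if
the interarrival times have coefficient of variation less than one, and to fail
for all large $t$ if this coefficient is finite and greater than one.
\end{abstract}

\section{Introduction}

A seller has until time $t$ to dispose of an asset. Offers $X_1,X_2,\dots$, which
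are i.i.d. and nonnegative with finite mean, come in at the times
$S_1\le S_2\le\dots$ of a renewal process independent of the offers. An offer
that has been turned down cannot be recalled. The most the seller can expect is
\[
V(t):=\sup_\tau\E[X_\tau\I(S_\tau\le t)],
\]
the supremum being over stopping rules for the sequence $(X_k,S_k)$, $k\ge1$. A
prophet, who knows the whole sequence in advance, can expect
\[
M(t):=\E\Big[\max_{k\ge1}X_k\I(S_k\le t)\Big].
\]
For a given arrival process, let $c(t)$ be the supremum of $M(t)/V(t)$ over all
offer distributions, and let $d(t)$ be the supremum of $M(t)-V(t)$ over the offer
distributions on $[0,1]$. The set of pairs $(V(t),M(t))$ produced by
distributions on $[0,1]$ is called the {\em prophet region}. This paper
determines $c(t)$, $d(t)$ and the prophet region for every renewal process and
every $t$.

When $S_k=k$, the numbers $c(n)$ and $d(n)$ are the constants $a_n$ and $b_n$ of
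Hill and Kertz (1982). Kertz (1986) found the prophet region in that case by
conjugate duality, and studied it as $n\to\infty$; see also Saint-Mont (2002). In
particular he proved that $a_n\to1+\alpha_0$, where $\alpha_0\doteq0.34149$ is
defined by
\[
\int_0^1\frac{dy}{\alpha_0+y-y\ln y}=1.
\]
Correa et al.\ (2021) reached this constant with quantile rules, Jiang, Ma and
Zhang (2022) treated it by linear programming duality, and Li (2026) obtained
the first correction terms for $a_n$.

Poisson arrivals go back to Karlin (1962). For the process with unit rate,
Allaart (2007) proved that
\begin{equation}\label{eq:old}
c(t)\le\min\Big\{1+\alpha_0,\ 2-\frac{1-e^{-t}}{t}\Big\},\qquad
d(t)\le\limsup_{n\to\infty}b_n,
\end{equation}
together with a second bound on $d(t)$ suited to small $t$. These estimates are
sharp in the limits $t\to\infty$ or $t\downarrow0$, but they do not identify
$c(t)$ or $d(t)$ at any fixed $t$. He also showed that other renewal processes can
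bring the ratio close to $2$ and the difference close to $1/4$, and asked whether
these two values can be exceeded. Later work has used Poisson streams as a tool,
as in Singhal's (2026) solution of the prophet secretary problem, or has
considered a random number of offers with no arrival times to observe (Alijani
et al., 2020; Giambartolomei, Mallmann-Trenn and Saona, 2024). We know of no
earlier determination of the three quantities above for Poisson or general
renewal arrivals at a fixed deadline.

As in Kertz's work, we bound the prophet's value by tangents to a concave
function. The new point is the choice of tangents. Their slopes solve a
nonlinear renewal equation which is adjoint to the seller's optimality equation.
Pairing the two equations gives an identity valid for all offer distributions,
and the cases of equality then show how to build the extremal ones. No reduction
to finitely many dimensions is needed.

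Section~\ref{sec:notation} introduces the adjoint equation, and
Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}. In
Section~\ref{sec:poisson} the equation is solved for Poisson arrivals, which
replaces \eqref{eq:old} by the exact values. Section~\ref{sec:universal} answers
Allaart's question. Section~\ref{sec:long} examines, for large $t$, which renewal
processes obey the bound $1+\alpha_0$.

\section{Notation and the adjoint equation}\label{sec:notation}

Let $S_k=T_1+\dots+T_k$, where $T,T_1,T_2,\dots$ are i.i.d. with values in
$[0,\infty]$ and $\PP(T=0)<1$. Let $N(s)$ be the number of $k\ge1$ with
$S_k\le s$, and let $U(s):=\E N(s)$, which is finite. Integrals against $dU$
include the atom $U(0)$ at zero. Fix $t>0$, and put
\[
N:=N(t),\qquad m:=U(t),\qquad \rho:=\PP(T\le t).
\]
We assume that $\PP(N\ge2)>0$, since otherwise $M(t)=V(t)$. A generic offer is
denoted by $X$, and its tail by $r(x):=\PP(X>x)$. We write $V(t;X)$ and $M(t;X)$
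when the offer distribution has to be displayed.

The function
\[
G(q):=1-\E(1-q)^N,\qquad 0\le q\le1,
\]
is increasing and strictly concave, with $G(0)=0$, $G(1)=\rho$ and $G'(0)=m$.
Conditioning on $N$ gives
\begin{equation}\label{eq:M}
M(t)=\int_0^\infty G(r(x))\,dx.
\end{equation}
For real $y$, define
\[
H(y):=\max_{0\le q\le1}\{G(q)-qy\},
\]
and let $\kappa(y)$ be the unique maximizer. Thus
\begin{equation}\label{eq:tangent}
G(q)\le H(y)+qy,\qquad\mbox{with equality if and only if $q=\kappa(y)$.}
\end{equation}
Both $H$ and $\kappa$ are continuous and nonincreasing. They are positive for
$y<m$ and vanish at $m$, while $H(0)=\rho$ and $\kappa(0)=1$. The function
$y+H(y)=\max_q\{G(q)+(1-q)y\}$ is nondecreasing and $1$-Lipschitz.

\begin{lemma}\label{lem:renewal}
Let $\psi$ be a nondecreasing $1$-Lipschitz function on $\mathbb R$, and let
$\theta\in\mathbb R$. For bounded Borel functions $u$ on $[0,t]$, define
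\[
(\R u)(s):=\theta\,\PP(T>s)+\E[\psi(u(s-T))\I(T\le s)].
\]

(a) The equation $u=\R u$ has exactly one bounded solution $u$, and $\R^nw\to u$
uniformly for every bounded $w$. If $w\ge\R w$, then $w\ge u$.

(b) If $\psi(\theta)\ge\theta$, then $u$ is right-continuous, nondecreasing and
at least $\theta$. If $\psi(\theta)\le\theta$, then $u$ is right-continuous,
nonincreasing and at most $\theta$.

(c) Let $\tilde u$ be the solution for the pair $(\psi+\eps,\tilde\theta)$. Then
$|\tilde u-u|\le|\tilde\theta-\theta|+m|\eps|$. If $\tilde\theta=\theta$ and
$\eps>0$, then $\tilde u(t)\ge u(t)+\rho\eps$.

(d) For $0\le s\le t$,
$u(s)=\theta+\int_{[0,s]}\{\psi(u(s-v))-u(s-v)\}\,dU(v)$.
\end{lemma}

\noindent{\em Proof.} The operator $\R$ is monotone, and
$\|\R^nw-\R^nw'\|_\infty\le\PP(S_n\le t)\|w-w'\|_\infty$. Since
$\sum_n\PP(S_n\le t)=m<\infty$, (a) follows.

For (b), note that $(\R w)(s)=\E\,\bar w(s-T)$, where $\bar w=\theta$ on
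$[-\infty,0)$ and $\bar w=\psi\circ w$ on $[0,t]$. Hence $\R$ preserves the stated
properties, and we may iterate from $w\equiv\theta$.

The function $\Delta=|\tilde u-u|$ satisfies
\[
\Delta(s)\le|\tilde\theta-\theta|\PP(T>s)+\E[(\Delta(s-T)+|\eps|)\I(T\le s)],
\]
and iterating this gives the first part of (c). In the second part
$\tilde u\ge\R\tilde u$, so $\tilde u\ge u$ and
$\tilde u(t)=(\R\tilde u)(t)+\rho\eps\ge u(t)+\rho\eps$.

Finally, $w=u-\theta$ and $f=\psi\circ u-u$ satisfy
$w(s)=\E[(w+f)(s-T)\I(T\le s)]$. Iterating this gives (d). $\Box$

\bigskip
We apply the lemma twice. First take $\theta=0$ and $\psi(v)=\E(X\vee v)$. By
backward induction, $(\R^n0)(s)$ is the seller's value with deadline $s$ when only
the first $n$ offers may be accepted. It differs from $V(s)$ by at most
$\E X\sum_{k>n}\PP(S_k\le t)$. So $V$ is nondecreasing and right-continuous, and is
the unique bounded solution of
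\begin{equation}\label{eq:bellman}
V(s)=\E\Big[\Big(\E X+\int_0^{V(s-T)}(1-r(x))\,dx\Big)\I(T\le s)\Big],
\qquad0\le s\le t.
\end{equation}

Next take $\theta\in[0,m]$ and $\psi(y)=y+H(y)-C$, where $C$ is a constant. This
gives the {\em adjoint equation}
\begin{equation}\label{eq:adjoint}
h(s)=\theta\,\PP(T>s)+\E\big[\{h(s-T)+H(h(s-T))-C\}\I(T\le s)\big],
\qquad0\le s\le t,
\end{equation}
which does not involve $X$. By Lemma~\ref{lem:renewal}(c), $h(t)$ is continuous in
$C$ and decreases at rate at least $\rho$. We may therefore define
\[
C(\theta):=\mbox{the unique value of $C$ for which $h(t)=0$},
\]
and we write $h_\theta$ for the corresponding solution. Part (c) also shows that
$C(\theta)$ is continuous in $\theta$, and that $h_\theta$ is continuous in
$\theta$ in the uniform norm.

The choice $C=H(\theta)$ gives $h\equiv\theta\ge0$. Hence $C(\theta)\ge H(\theta)$,
and by part (b), $h_\theta$ is nonincreasing with $0\le h_\theta\le\theta$. In
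particular $h_0\equiv0$ and $C(0)=\rho$. Part (d) reads
\begin{equation}\label{eq:volterra}
h_\theta(s)=\theta-\int_{[0,s]}\{C(\theta)-H(h_\theta(s-v))\}\,dU(v).
\end{equation}
Putting $s=t$, we get $mC(\theta)=\theta+\int_{[0,t]}H(h_\theta(t-v))\,dU(v)$. It
follows that
\begin{equation}\label{eq:Cbounds}
0\le C(\theta)\le1+\rho,\qquad C(m)>1.
\end{equation}
To see the strict inequality, note that $C(m)\ge1$, so \eqref{eq:adjoint} gives
$h_m(s)\le m-\PP(T\le s)$. Thus $H(h_m(t-v))>0$ whenever $\PP(T\le t-v)>0$. The
set of such $v$ has positive $dU$-measure because $\PP(T_1+T_2\le t)>0$.

\section{Sharp inequalities for every deadline}\label{sec:main}

The upper bounds all come from the following identity.

\begin{lemma}\label{lem:identity}
Let $\theta\in[0,m]$ and $V=V(t;X)$. For $0\le x<V$, put
\[
\sigma(x):=\inf\{s\ge0:V(s)>x\},\qquad k(x):=h_\theta(t-\sigma(x)).
\]
Then
\begin{equation}\label{eq:identity}
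\int_0^V\{H(k(x))+r(x)k(x)\}\,dx+\theta\int_V^\infty r(x)\,dx=C(\theta)V.
\end{equation}
\end{lemma}

\noindent{\em Proof.} By right-continuity, the set $\{x:\sigma(x)\le s\}$ differs
from $[0,V(s))$ by at most one point. So \eqref{eq:bellman} can be written as
\[
\int_0^V\I(\sigma(x)\le s)\,dx
=\E X\cdot\PP(T\le s)+\int_0^V(1-r(x))\,\PP(\sigma(x)+T\le s)\,dx .
\]
The two sides are distribution functions of finite measures on $[0,t]$. Hence, for
every bounded Borel function $f$ on $[0,t]$,
\[
\int_0^Vf(\sigma(x))\,dx=\E X\cdot\hat f(0)+\int_0^V(1-r(x))\hat f(\sigma(x))\,dx,
\]
where $\hat f(s):=\E[f(s+T)\I(s+T\le t)]$. Choose
\[
f(s)=h_\theta(t-s)+H(h_\theta(t-s))-C(\theta)-\theta.
\]
By \eqref{eq:adjoint}, $\hat f(s)=h_\theta(t-s)-\theta$, and in particular
$\hat f(0)=-\theta$. Therefore
\[
\int_0^V\{k+H(k)-C(\theta)-\theta\}\,dx=-\theta\,\E X+\int_0^V(1-r)(k-\theta)\,dx.
\]
Since $\E X=\int_0^\infty r\,dx$, this rearranges to \eqref{eq:identity}. $\Box$

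\bigskip
Suppose $X$ is $[0,1]$-valued. In \eqref{eq:M}, apply \eqref{eq:tangent} with
$y=k(x)$ for $x<V$, and with $y=\theta$ for $V<x<1$. The lemma yields
\begin{equation}\label{eq:line}
M(t)\le C(\theta)V(t)+H(\theta)(1-V(t)).
\end{equation}
Equality holds if and only if
\begin{equation}\label{eq:equality}
r=\kappa\circ k\ \mbox{ a.e.\ on $(0,V)$},\qquad
r=\kappa(\theta)\ \mbox{ a.e.\ on $(V,1)$}.
\end{equation}
These conditions are implicit, because $k$ and $V$ depend on $X$. The next lemma
shows that they can be met.

\begin{lemma}\label{lem:extremal}
For each $\theta\in[0,m)$ there is a $[0,1]$-valued random variable $X^\theta$
which gives equality in \eqref{eq:line}. The number $x_\theta:=V(t;X^\theta)$ is
positive and continuous in $\theta$, with $x_0=\rho$ and $x_\theta\to0$ as
$\theta\uparrow m$.
\end{lemma}

\noindent{\em Proof.} Put $q(s):=\kappa(h_\theta(t-s))$ for $0\le s\le t$. This
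function is nonincreasing, and $q\ge\kappa(\theta)>0$. Define a measure $\nu$ on
$[0,t]$ and a number $p$ by
\[
\nu(A):=\E\sum_{i=1}^N\I(S_i\in A)\prod_{j<i}(1-q(S_j)),\qquad
p:=\E\prod_{j=1}^N(1-q(S_j)),
\]
and let $v(s):=\nu([0,s])$. Then $v(t)\ge\rho$, and telescoping gives
$\int q\,d\nu=1-p$. Separate the term $i=1$, and in each other term condition on
$S_1,\dots,S_{i-1}$. This gives
\begin{equation}\label{eq:v}
v(s)=\E\Big[\Big(1+\int_{[0,s-T]}(1-q)\,d\nu\Big)\I(T\le s)\Big].
\end{equation}

Let $L:=v(t)+p/\kappa(\theta)$ and $\sigma_0(x):=\inf\{s\ge0:v(s)>x\}$. Define
\[
r_0(x):=\begin{cases}
q(\sigma_0(x)),&0\le x<v(t),\\
\kappa(\theta),&v(t)\le x<L,\\
0,&x\ge L.
\end{cases}
\]
This function is nonincreasing with values in $[0,1]$, so it agrees almost
everywhere with the tail of a $[0,L]$-valued random variable $Y$. The map
$\sigma_0$ carries Lebesgue measure on $[0,v(t))$ to $\nu$. Hence
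\[
\E Y=\int q\,d\nu+p=1,\qquad
\int_0^{v(s)}(1-r_0)\,dx=\int_{[0,s]}(1-q)\,d\nu .
\]
Thus \eqref{eq:v} is equation \eqref{eq:bellman} for $Y$, and by uniqueness
$V(s;Y)=v(s)$ on $[0,t]$.

Take $X^\theta:=Y/L$. For this random variable, $V=v(t)/L$,
$\sigma(x)=\sigma_0(Lx)$, and $r(x)=r_0(Lx)$ a.e. So \eqref{eq:equality} holds.

The function $q$ depends continuously on $\theta$ in the uniform norm. By dominated
convergence, $v(t)$ and $p$ are continuous in $\theta$, and hence so is
$x_\theta=v(t)/L$. If $\theta=0$, then $q\equiv1$, $v(t)=\rho$ and $L=1$, so
$x_0=\rho$. Finally, equality in \eqref{eq:line} and formula \eqref{eq:M} give
\[
C(\theta)x_\theta\le M(t;X^\theta)\le x_\theta+G(\kappa(\theta)).
\]
As $\theta\uparrow m$, we have $G(\kappa(\theta))\to0$ and $C(\theta)\to C(m)>1$.
Therefore $x_\theta\to0$. $\Box$

\begin{theorem}\label{thm:main}
Consider any renewal process and any $t>0$ with $\PP(N(t)\ge2)>0$.

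(a) $c(t)=C(m)$. Moreover, $M(t)<c(t)V(t)$ whenever $\PP(X>0)>0$.

(b) There is a $\theta^*\in(0,m)$ with $C(\theta^*)=1+H(\theta^*)$. For any such
$\theta^*$ we have $d(t)=H(\theta^*)$, and this difference is attained.

(c) The prophet region is exactly $\{(x,y):0\le x\le\rho,\ x\le y\le\Gamma_t(x)\}$,
where
\[
\Gamma_t(x):=\min_{0\le\theta\le m}\{C(\theta)x+H(\theta)(1-x)\}.
\]
\end{theorem}

\noindent{\em Proof.} (a) In \eqref{eq:M}, use \eqref{eq:tangent} with $y=k(x)$ for
$x<V$ and with $y=m$ for $x>V$. Since $H(m)=0$, Lemma~\ref{lem:identity} with
$\theta=m$ gives $M(t)\le C(m)V(t)$, whether or not $X$ is bounded. Equality would
force $r=\kappa(m)=0$ on $(V,\infty)$. Then $X\le V$ a.s., so $M(t)\le V(t)$, which
is incompatible with equality when $V(t)>0$ because $C(m)>1$. In the other
direction, $M(t;X^\theta)/V(t;X^\theta)\ge C(\theta)$, and $C(\theta)\to C(m)$ as
$\theta\uparrow m$.

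(b) The continuous function $C(\theta)-H(\theta)$ equals $0$ at $\theta=0$ and
exceeds $1$ at $\theta=m$, so $\theta^*$ exists. For $\theta=\theta^*$, inequality
\eqref{eq:line} says that $M(t)-V(t)\le H(\theta^*)$. Equality holds for
$X^{\theta^*}$.

(c) The region is contained in the given set, by \eqref{eq:line} and the
inequalities $V(t)\le M(t)\le\rho$. If $x=0$, the only point to be attained is
$(0,0)$, and we take $X\equiv0$. If $0<x\le\rho$, choose $\theta$ with
$x_\theta=x$. Then $X^\theta$ gives equality in \eqref{eq:line}, and so yields the
point $(x,\Gamma_t(x))$. For $0\le u\le1$, let
\[
Z_u:=\frac{x}{V(t;X^\theta\vee u)}\,(X^\theta\vee u).
\]
The fraction is at most one, so $Z_u$ is $[0,1]$-valued, and $V(t;Z_u)=x$. Both $V$
and $M$ change by at most $\eps$ when every offer changes by at most $\eps$, so
$M(t;Z_u)$ is continuous in $u$. It equals $\Gamma_t(x)$ at $u=0$. It equals $x$ at
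$u=1$, since $Z_1$ is constant. Hence it takes every value in between. $\Box$

\section{Poisson and binomial arrivals}\label{sec:poisson}

Let the arrivals form a Poisson process of unit rate. Then $U(s)=s$, $m=t$ and
$G(q)=1-e^{-tq}$. For $0\le y\le1$, put $D(y):=y-y\ln y$ and
\[
D_t(y):=1-H(ty)=\min_{0\le z\le t}\{e^{-z}+zy\}
=\begin{cases}e^{-t}+ty,&y\le e^{-t},\\ D(y),&y\ge e^{-t}.\end{cases}
\]
Write $D_\infty:=D$. For $0<t\le\infty$, $0<\eta\le1$ and $a>-e^{-t}$, let
\[
I_t(\eta,a):=\int_0^\eta\frac{dy}{a+D_t(y)}.
\]
If $t<\infty$ and $\eta\ge e^{-t}$, then
\begin{equation}\label{eq:I}
I_t(\eta,a)=\int_{e^{-t}}^\eta\frac{dy}{a+y-y\ln y}
+\frac1t\ln\Big(1+\frac{t}{1+ae^t}\Big).
\end{equation}
As a function of $a$, $I_t(\eta,a)$ decreases from $\infty$ to $0$. Let $A_t(\eta)$
be the root of $I_t(\eta,a)=1$, and put $A_t(0):=-e^{-t}$. Note that
$A_\infty(1)=\alpha_0$.

The function $\eta\mapsto I_t(\eta,1-D_t(\eta))$ is strictly increasing. For
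$t=\infty$ it runs from $0$ to $\infty$ on $(0,1)$. Let $\eta_0$ be the point where
it equals one, and define
\[
d_0:=1-D(\eta_0)\doteq0.111.
\]

\begin{theorem}\label{thm:poisson}
For Poisson arrivals of unit rate, the following hold for every $t>0$.

(a) $c(t)=1+\alpha(t)$, where $\alpha(t)$ is the unique positive root of
$I_t(1,\alpha)=1$.

(b) $d(t)=1-\eta+\eta\ln\eta$, where $\eta=\eta(t)$ is the unique root in
$(e^{-t},1)$ of
\[
I_t(\eta,\,1-\eta+\eta\ln\eta)=1.
\]

(c) The upper boundary of the prophet region is
\[
\Gamma_t(x)=\min_{0\le\eta\le1}\{(1+A_t(\eta))x+(1-D_t(\eta))(1-x)\},
\qquad0\le x\le1-e^{-t}.
\]
\end{theorem}

\noindent{\em Proof.} Let $\theta=t\eta$ with $\eta>0$, and put $a=C(\theta)-1$. By
\eqref{eq:volterra}, the function $y(s)=h_\theta(s)/t$ satisfies
\[
ty'=-(a+D_t(y)),\qquad y(0)=\eta,\quad y(t)=0.
\]
A nonconstant solution of an autonomous Lipschitz equation never reaches an
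equilibrium. So $a+D_t>0$ on $[0,\eta]$, and separating variables gives
$I_t(\eta,a)=1$. Thus $C(t\eta)=1+A_t(\eta)$, which is also true for $\eta=0$.
Parts (a) and (c) now follow from Theorem~\ref{thm:main}.

The equation for $\theta^*=t\eta$ becomes $I_t(\eta,1-D_t(\eta))=1$, and
$d(t)=1-D_t(\eta)$. At $\eta=e^{-t}$, the left side of this equation equals
$-t^{-1}\ln(1-te^{-t})$, which is less than one because $te^{-t}<1-e^{-t}$. Hence
the root exceeds $e^{-t}$, and $D_t(\eta)=D(\eta)$ there. $\Box$

\bigskip
The next result compares these constants with \eqref{eq:old}. Let
\[
J:=\int_0^1\frac{dy}{(\alpha_0+D(y))^2}\doteq1.1408.
\]

\begin{corollary}\label{cor:poisson}
The functions $\alpha(t)$ and $d(t)$ are strictly increasing, with limits
$\alpha_0$ and $d_0$. For every $t>0$,
\[
c(t)<\min\Big\{1+\alpha_0,\ 2-\frac{1-e^{-t}}t\Big\}.
\]
Furthermore,
\[
\alpha(t)=\frac t2-\frac{5t^2}{12}+O(t^3)\quad(t\downarrow0),\qquad
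\alpha_0-\alpha(t)\sim\frac{e^{-2t}}{4\alpha_0^2J}\quad(t\to\infty).
\]
\end{corollary}

\noindent{\em Proof.} As $t$ increases, $D_t$ decreases, strictly so near $y=0$, and
it converges uniformly to $D$. Thus $I_t(\eta,a)$ is strictly increasing in $t$.
Consequently $\alpha(t)$ increases strictly and $\eta(t)$ decreases strictly. (For
the latter, recall that $D_{t'}(\eta(t))=D(\eta(t))$ for all $t'\ge t$.) Their limits
solve the equations for $t=\infty$, which proves the first statement.

Here $\rho=1-e^{-t}$. By concavity, $D_t(y)>e^{-t}+\rho y$ on $(0,1)$. So
$1<\rho^{-1}\ln\{c(t)/(c(t)-\rho)\}$, and therefore
\[
c(t)<\frac{\rho}{1-e^{-\rho}}\le1+\frac\rho2+\frac{\rho^2}{12}
\le2-\int_0^1(1-\rho)^u\,du=2-\frac{1-e^{-t}}t.
\]
The last inequality uses $(1-\rho)^u\le1-u\rho-u(1-u)\rho^2/2$.

For small $t$, $D_t(y)$ differs from $e^{-t}+ty$ only on an interval of length at
most $t$, and there by $O(t^2)$. Hence
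$\int_0^1(\alpha(t)+e^{-t}+ty)^{-1}dy=1+O(t^3)$. This gives
$\alpha(t)=t/(e^t-1)-e^{-t}+O(t^3)$, and the first expansion follows.

For large $t$, use $D_t(e^{-t}u)-D(e^{-t}u)=e^{-t}(1-u+u\ln u)$, $0\le u\le1$, to get
\[
I_\infty(1,\alpha(t))-I_t(1,\alpha(t))
\sim\frac{e^{-2t}}{\alpha_0^2}\int_0^1(1-u+u\ln u)\,du=\frac{e^{-2t}}{4\alpha_0^2}.
\]
The left side equals $I_\infty(1,\alpha(t))-I_\infty(1,\alpha_0)$, which is
asymptotic to $J(\alpha_0-\alpha(t))$. $\Box$

\bigskip
Table~\ref{tab:values} gives some values. They were obtained from \eqref{eq:I} by
numerical quadrature, and no proof depends on them.

\begin{table}[ht]
\[
\begin{array}{c|cc|cc}
t&c(t)&\mbox{earlier bound}&d(t)&\mbox{earlier bound}\\ \hline
0.5&1.174&1.213&.019&.023\\
1&1.260&1.341&.050&.069\\
2&1.324&1.341&.091&.111\\
3&1.338&1.341&.106&.111
\end{array}
\]
\caption{Exact constants for Poisson arrivals, and the best bounds in Allaart
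(2007), to three decimals.}
\label{tab:values}
\end{table}

\begin{example}\label{ex:binomial}
{\rm
Suppose that at each of the times $1,2,\dots$ an offer arrives with probability
$p$, independently, and let $t=n\ge2$. Allaart (2007, Example 6.1) noted that
$c(n)\le a_n$, and left the sharp constant open for small $p$. Here $dU$ puts mass
$p$ on each positive integer. With $y_j=h_m(j)/(np)$, equation
\eqref{eq:volterra} becomes
\[
y_0=1,\qquad
y_{j+1}=y_j-\frac Cn+\frac1n\max_{0\le z\le p}\{1-(1-z)^n-nzy_j\}.
\]
For every $n$ and $p$, the constant $c(n)$ is the value of $C$ that makes $y_n=0$.
For instance,
\[
c(2)=\begin{cases}(2-p^2)/(2-p),&p\le2-\sqrt2,\\ 4-2\sqrt2,&p\ge2-\sqrt2.\end{cases}
\]
The second value is the Hill--Kertz constant $a_2$.
}
\end{example}

\section{How large can the bounds be?}\label{sec:universal}

We now allow the renewal process to vary. For independent $[0,1]$-valued random
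variables, Hill (1983) proved that $M\le2V-V^2$. The payoffs
$X_k\I(S_k\le t)$ are not independent, but they satisfy the same inequality. This
accounts for the constants $2$ and $1/4$ in Allaart's examples.

\begin{theorem}\label{thm:universal}
For every renewal process, every $t>0$ and every $[0,1]$-valued $X$,
\begin{equation}\label{eq:universal}
M(t)\le(1+\rho)V(t)-V(t)^2,\qquad\mbox{where $\rho=\PP(T\le t)$.}
\end{equation}
Moreover, $c(t)\le1+\rho\le2$ and $d(t)\le\rho^2/4\le1/4$. For each
$\rho\in(0,1)$, inequality \eqref{eq:universal} and the constants $1+\rho$ and
$\rho^2/4$ are best possible.
\end{theorem}

\noindent{\em Proof.} Write $V=V(t)$. We may assume $V<1$, since otherwise
$M(t)=\rho=1$. Let $q$ be the average of $r$ over $[V,1]$. As $r$ is nonincreasing,
its average over $[v,1]$ is at least $q$ for $0\le v\le V$. Thus
\[
\E(X\vee v)=v+\int_v^1r(x)\,dx\ge q+(1-q)v,\qquad0\le v\le V.
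\]
Apply Lemma~\ref{lem:renewal}(a) with $\theta=0$ and $\psi(v)=q+(1-q)v$. The solution
is $s\mapsto1-\E(1-q)^{N(s)}$, and we have just seen that
$V(\cdot)\ge\R V(\cdot)$. Hence $V\ge G(q)$. By \eqref{eq:M} and Jensen's
inequality,
\[
M(t)\le\rho V+(1-V)G(q)\le\rho V+(1-V)V.
\]
This is \eqref{eq:universal}, and it implies $d(t)\le\rho^2/4$. The bound on $c(t)$
follows from \eqref{eq:Cbounds} and Theorem~\ref{thm:main}(a).

For sharpness, let $T=0$ with probability $\rho$ and $T=\infty$ otherwise. Then
$m=\rho/(1-\rho)$ and $G(q)=mq/(1+mq)$. Given $0<x\le\rho$, let $X$ equal $1$ with
probability $q=x/(m(1-x))$, and equal $x$ otherwise. Since $\rho\,\E(X\vee x)=x$,
equation \eqref{eq:bellman} gives $V(t)=x$. Also $G(q)=x$, so
$M(t)=\rho x+(1-x)x$. Thus equality holds in \eqref{eq:universal}. Taking
$x=\rho/2$ gives the difference $\rho^2/4$, and letting $x\downarrow0$ gives the ratio
$1+\rho$. $\Box$

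\begin{remark}
{\rm
Sharpness does not depend on allowing the values $0$ and $\infty$ for $T$. If they are
replaced by $t/n$ and $2t$, the only effect is to discard the offers after the $n$th,
and $V(t)$ and $M(t)$ converge to the values above as $n\to\infty$. This is
essentially Example 6.2 of Allaart (2007), so the new part of the theorem is the
upper bound. The extremal process has a geometric number of offers. That case is
also extremal for the ratio inequalities of Alijani et al.\ (2020) and Giambartolomei,
Mallmann-Trenn and Saona (2024), who obtain the factor $2$ for broad classes of random
horizons using a single threshold.
}
\end{remark}

\section{Long-range behavior}\label{sec:long}

In this section $0<\E T<\infty$ and $t\to\infty$. We rescale time so that $\E T=1$.
Extending the notation of Section~\ref{sec:poisson}, put
\[
L_t(z):=\E(1-z/m)^N,\qquad
D_t(y):=1-H(my)=\min_{0\le z\le m}\{L_t(z)+zy\},\quad0\le y\le1.
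\]
The symbols $D$, $I_\infty$, $A_\infty$, $d_0$ and $J$ keep their earlier meanings.

\begin{theorem}\label{thm:limit}
If $0<\E T<\infty$, then $c(t)\to1+\alpha_0$ and $d(t)\to d_0$. Uniformly on $[0,1]$,
\[
\Gamma_t(x)\to\min_{0\le\eta\le1}\{(1+A_\infty(\eta))x+(1-D(\eta))(1-x)\}.
\]
\end{theorem}

\noindent{\em Proof.} Since $N/m\to1$ in probability, $L_t(z)\to e^{-z}$, locally
uniformly. For $y>0$, the minimum defining $D_t(y)$ is attained at some $z\le1/y$, so
$D_t(y)\to D(y)$. Also $D_t(0)=1-\rho\to0$. By monotonicity, $D_t\to D$ uniformly on
$[0,1]$.

Let $t\to\infty$ along a sequence, and let $\eta_t\to\eta$ in $[0,1]$. Put
$a_t=C(m\eta_t)-1$ and $Y_t(x)=h_{m\eta_t}(tx)/m$. Equation \eqref{eq:volterra} reads
\[
Y_t(x)=\eta_t-\int_{[0,x]}\{a_t+D_t(Y_t(x-u))\}\,\frac{dU(tu)}m,\qquad0\le x\le1.
\]
By the elementary renewal theorem, $U(tu)/m\to u$ uniformly on $[0,1]$. The integrand
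is monotone, and is uniformly bounded by \eqref{eq:Cbounds}. So replacing $dU(tu)/m$ by
$du$ changes the integral by $o(1)$. By Helly's theorem, every subsequence has a further
subsequence along which $a_t\to a$ and $Y_t\to Y$ pointwise. The limit is nonincreasing
and satisfies
\begin{equation}\label{eq:Y}
Y'=-(a+D(Y)),\qquad Y(0)=\eta,\quad Y(1)=0.
\end{equation}
In particular $a=-Y'(1)\ge0$. If $\eta=0$, then $Y\equiv0$ and $a=0$. If $\eta>0$, then
$a>0$, since $\int_0^\eta dy/D(y)=\infty$; separating variables then gives
$I_\infty(\eta,a)=1$. In both cases $a=A_\infty(\eta)$, and $Y$ is determined by
\eqref{eq:Y}. Hence the whole sequence converges. The convergence of $Y_t$ is uniform,
because these functions are monotone and $Y$ is continuous.

It follows that $C(m\eta)\to1+A_\infty(\eta)$ uniformly in $\eta$. This proves the
statements about $c(t)$ and $\Gamma_t$. Every limit point $\eta$ of $\theta^*/m$
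satisfies $A_\infty(\eta)=1-D(\eta)$, and so equals $\eta_0$. Therefore
$d(t)=1-D_t(\theta^*/m)\to d_0$. $\Box$

\bigskip
For $T\equiv1$ this is the limit considered by Kertz (1986). It shows in particular that
the quantity $\limsup b_n$ in \eqref{eq:old} equals $d_0$.

The next term in the expansion of $c(t)$ decides whether the bound $1+\alpha_0$ is valid
for large $t$. We need the following classical facts (see Gut, 2009, Section 2.5).
Suppose $\E T=1$ and $\gamma^2:=\Var T<\infty$, and put $\omega:=(\gamma^2-1)/2$. Then
$\Var N(t)=\gamma^2t+o(t)$, and $(N(t)-t)/\sqrt t$ converges in law to a centered normal
distribution with variance $\gamma^2$. Moreover,
\begin{equation}\label{eq:U}
U(s)=s+\omega+\pi(s)+\delta(s),\qquad\delta(s)\to0\ \mbox{ as $s\to\infty$.}
\end{equation}
Here $\pi\equiv0$ if $T$ is nonarithmetic, and
$\pi(s)=\lambda/2-(s-\lambda\lfloor s/\lambda\rfloor)$ if $T$ is arithmetic with span
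$\lambda$. Convergence in law together with convergence of the means implies that
$(N-m)^2/m$ is uniformly integrable as $t\to\infty$.

\begin{lemma}\label{lem:Dt}
If $\Var T<\infty$, then $m\{D_t(y)-D(y)\}$ is bounded uniformly in $y\in[0,1]$ and large
$t$. It converges to $\omega y\ln^2y$, uniformly on $[\eps,1]$ for each $\eps>0$.
\end{lemma}

\noindent{\em Proof.} For $x,z\ge0$ we have
$e^{-zx}\le e^{-z}-ze^{-z}(x-1)+4(x-1)^2$. This follows from Taylor's formula when
$x\ge1/2$, and from $e^{-zx}\le1$ when $x<1/2$. Together with Jensen's inequality it
gives, for $m\ge1$ and $0\le z\le m$,
\[
e^{-z}(1-z^2/m)\le(1-z/m)^m\le L_t(z)\le\E e^{-zN/m}\le e^{-z}+4\Var N/m^2.
\]
So $L_t(z)-e^{-z}=O(1/m)$ uniformly. Now $D(y)=\inf_{z\ge0}\{e^{-z}+zy\}$, and restricting
$z$ to $[0,m]$ changes this infimum by at most $e^{-m}$. The first claim follows.

Next let $z$ range over a bounded interval. Put $\zeta=-\ln(1-z/m)$ and $W=\zeta(N-m)$.
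Then $W$ is bounded below, so
\[
e^{-W}=1-W+W^2/2+O(W^2\min\{1,|W|\}).
\]
By uniform integrability, the error term has expectation $o(1/m)$. Since
$\zeta m=z+z^2/(2m)+O(m^{-2})$, we obtain
\[
L_t(z)=e^{-\zeta m}\,\E e^{-W}=e^{-z}+\omega z^2e^{-z}/m+o(1/m),
\]
uniformly on the interval. For $y\ge\eps$, the minimizers of $L_t(z)+zy$ lie in
$[0,1/\eps]$. They converge, uniformly in $y$, to the unique minimizer $z=-\ln y$ of
$e^{-z}+zy$. Evaluating both functions at both minimizers gives the second claim. $\Box$

\begin{theorem}\label{thm:second}
Suppose $T$ has finite variance, and let $\gamma^2=\Var T/(\E T)^2$. Then, as
$t\to\infty$,
\[
c(t)=1+\alpha_0+\frac{\gamma^2-1+o(1)}{2J\,\E N(t)}.
\]
Thus, if $\gamma<1$, the inequality $M(t)\le(1+\alpha_0)V(t)$ holds for all $X$ once $t$ is
large enough. If $\gamma>1$, it fails for some $X$ at every sufficiently large $t$.
\end{theorem}

\noindent{\em Proof.} Put $a=c(t)-1$, $y(s)=h_m(s)/m$ and $f(s)=a+D_t(y(s))$. Let $Y$ be the
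solution of \eqref{eq:Y} with $\eta=1$ and constant $\alpha_0$. By the proof of
Theorem~\ref{thm:limit}, $a\to\alpha_0$, $y(tx)\to Y(x)$, and
$f(tx)\to\alpha_0+D(Y(x))$, uniformly for $x\in[0,1]$.

The function $f$ is right-continuous and nonincreasing, with values in $[0,2]$. Let $df$
be the signed measure with distribution function $f$, including the atom $f(0)$ at zero.
Its total variation is at most $4$. In the arithmetic case it is carried by the multiples
of $\lambda$, since the iterates in Lemma~\ref{lem:renewal} are constant between these
points. By \eqref{eq:volterra}, Fubini's theorem and \eqref{eq:U},
\[
m-h_m(s)=\int_{[0,s]}U(s-v)\,df(v)=\int_0^sf(v)\,dv+\xi(s),
\]
where
\[
\xi(s):=(\omega+\pi(s))f(s)+\int_{[0,s]}\delta(s-v)\,df(v).
\]
The function $\xi$ is bounded uniformly in $t$. Fix $x\in(0,1]$, take $s=tx$, and split the
last integral at $v=tx-\sqrt t$. On the first part $\delta$ is uniformly small, and on the
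second part the variation of $f$ tends to zero. Hence
\begin{equation}\label{eq:xi}
\xi(tx)=(\omega+\pi(tx))\{\alpha_0+D(Y(x))\}+o(1).
\end{equation}

Set $D(u):=0$ for $u<0$, and define
\[
Z(s):=1-\frac1m\int_0^sf(v)\,dv=y(s)+\frac{\xi(s)}m,\qquad
\Phi(z):=\int_0^z\frac{du}{a+D(u)}.
\]
Integrating the derivative of $\Phi(Z(s))$ over $[0,t]$ gives
\[
\Phi(1)-\Phi(Z(t))=\frac tm+\frac1m\int_0^t\frac{D_t(y(s))-D(Z(s))}{a+D(Z(s))}\,ds.
\]
We have $Z(t)=\xi(t)/m$. So \eqref{eq:xi} with $x=1$, followed by \eqref{eq:U}, shows that
\[
\Phi(Z(t))=\frac{\omega+\pi(t)}m+o(1/m)=1-\frac tm+o(1/m).
\]
Therefore
\begin{equation}\label{eq:Phi}
m(\Phi(1)-1)=\frac tm\int_0^1\frac{m\{D_t(y(tx))-D(Z(tx))\}}{a+D(Z(tx))}\,dx+o(1).
\end{equation}

We split the numerator into two terms. By Lemma~\ref{lem:Dt}, the term
$m\{D_t(y(tx))-D(y(tx))\}$ is bounded, and it converges to $\omega Y(x)\ln^2Y(x)$ for
$0<x<1$. Since $D'(u)=-\ln u$, the other term is
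\[
m\{D(y(tx))-D(Z(tx))\}=\xi(tx)\ln Y(x)+o(1),\qquad0<x<1.
\]
To dominate it, note that $Z(tx)\ge Z(t)+at(1-x)/m$. Hence there is a constant $K$ such
that, for large $t$, both $y(tx)$ and $Z(tx)$ are at least $\alpha_0(1-x)/2$ whenever
$1-x\ge K/t$. In that range the term is $O(1+|\ln(1-x)|)$. On the remaining interval, of
length $K/t$, it is $O(\ln m)$, and so contributes $o(1)$ to the integral.

Now insert \eqref{eq:xi} and use dominated convergence. The function $\pi$ is bounded and
periodic with mean zero, and $\ln Y$ is integrable. So $\int_0^1\pi(tx)\ln Y(x)\,dx\to0$
by the Riemann--Lebesgue lemma. Thus the right side of \eqref{eq:Phi} converges to
\[
\omega\int_0^1\Big\{\frac{Y\ln^2Y}{\alpha_0+D(Y)}+\ln Y\Big\}\,dx
=\omega\int_0^1\frac{(\alpha_0+u)\ln u}{(\alpha_0+D(u))^2}\,du.
\]
Substitute $u=e^{-z}$, and let $Q(z)=1+z+\alpha_0e^z$. The last integral becomes
\[
-\int_0^\infty\frac{zQ'(z)}{Q(z)^2}\,dz=-\int_0^\infty\frac{dz}{Q(z)}
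=-I_\infty(1,\alpha_0)=-1.
\]
So $m(\Phi(1)-1)\to-\omega$. On the other hand,
\[
\Phi(1)=I_\infty(1,a)=1-(J+o(1))(a-\alpha_0).
\]
Hence $m(a-\alpha_0)\to\omega/J$, as claimed. $\Box$

\begin{remark}
{\rm
For $T\equiv1$, the theorem gives $a_n=1+\alpha_0-(2Jn)^{-1}+o(1/n)$. That case is due to
Li (2026), who also found the next term. For the Poisson process $\gamma=1$, and the
correction of order $1/t$ vanishes. By Corollary~\ref{cor:poisson}, the true correction is
then of order $e^{-2t}$.
}
\end{remark}

Theorem~\ref{thm:main} gives a test, for any one renewal process and deadline, of whether
$c(t)\le1+\alpha_0$. It would be useful to have a simple condition on $T$ that guarantees
this at all deadlines. A natural candidate is an increasing failure rate. Such a law is
either exponential or has $\gamma<1$, so the results above establish the inequality for
large $t$. We have not proved it for every $t$.

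\section*{References}

\begin{description}\setlength{\itemsep}{0pt}
\item Alijani, R., Banerjee, S., Gollapudi, S., Munagala, K. and Wang, K. (2020). Predict
and match: prophet inequalities with uncertain supply. arXiv:2001.06779.

\item Allaart, P. C. (2007). Prophet inequalities for i.i.d. random variables with random
arrival times. {\em Sequential Anal.} {\bf 26}, 403--413. Numbering refers to
arXiv:math/0611664.

\item Correa, J., Foncea, P., Hoeksma, R., Oosterwijk, T. and Vredeveld, T. (2021). Posted
price mechanisms and optimal threshold strategies for random arrivals. {\em Math. Oper.
Res.} {\bf 46}, 1452--1478.

\item Giambartolomei, G., Mallmann-Trenn, F. and Saona, R. (2024). IID prophet inequality
with random horizon: going beyond increasing hazard rates. arXiv:2407.11752.

\item Gut, A. (2009). {\em Stopped Random Walks: Limit Theorems and Applications}, 2nd ed.
Springer, New York.

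\item Hill, T. P. (1983). Prophet inequalities and order selection in optimal stopping
problems. {\em Proc. Amer. Math. Soc.} {\bf 88}, 131--137.

\item Hill, T. P. and Kertz, R. P. (1982). Comparisons of stop rule and supremum
expectations of i.i.d. random variables. {\em Ann. Probab.} {\bf 10}, 336--345.

\item Jiang, J., Ma, W. and Zhang, J. (2022). Tightness without counterexamples: a new
approach and new results for prophet inequalities. arXiv:2205.00588.

\item Karlin, S. (1962). Stochastic models and optimal policy for selling an asset. In
{\em Studies in Applied Probability and Management Science}, Stanford University Press,
148--158.

\item Kertz, R. P. (1986). Stop rule and supremum expectations of i.i.d. random variables:
a complete comparison by conjugate duality. {\em J. Multivariate Anal.} {\bf 19}, 88--112.

\item Li, D. (2026). Sharp $1/n$ convergence rates in prophet inequalities.
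arXiv:2612.28096.

\item Saint-Mont, U. (2002). A simple derivation of a complicated prophet region.
{\em J. Multivariate Anal.} {\bf 80}, 67--72.

\item Singhal, N. (2026). The sharp prophet secretary inequality. arXiv:2612.26657.
\end{description}

\end{document}
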